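\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\sd}{\mathbin{\dot{-}}}
\newcommand{\sm}{\setminus}
\newcommand{\w}{\mathrm{w}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{The warp theorem for $n$-fold vector bundles and its converse}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A grid in an $n$-fold vector bundle gives $n!$ routes from the base to the
total space. Iterated differences of these routes, called warps, are indexed
by binary trees. For $n=3$, Flari and Mackenzie proved that three of the warps
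add up to zero.

We prove that, for every $n$, the warps satisfy all multilinear identities of
Lie rings. The proof uses only interchange laws, and it applies also to systems
of routes which do not come from a grid. We then determine all the constraints,
linear and nonlinear, on the warps of a grid at a point. Besides the Lie
identities there is exactly one: the Lie polynomials with zero warp must be
closed under brackets. Under a constant rank condition this description is
global. Finally, we show that the warps at a point determine the routes up to
statomorphism.
\end{abstract}

\section{Introduction}

\subsection{Grids, warps and Jacobi identities}

Two linear sections of a double vector bundle, one in each direction, can be
composed in either order. The two composites differ by a section of the core,
which is called the \emph{warp}. In $T^2M$ this construction produces the
bracket of two vector fields. In the tangent of a vector bundle with a
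connection it produces the covariant derivative.

In a triple vector bundle, a \emph{grid} of such sections has six composites.
Taking differences twice gives three sections of the ultracore, the
\emph{ultrawarps}. The warp theorem of Flari and Mackenzie \cite{FM} (see also
\cite{Mac,Fl}) is the identity
\begin{equation}\label{eq:FM}
\mathrm{u}_{\mathsf{BF}}+\mathrm{u}_{\mathsf{LR}}+\mathrm{u}_{\mathsf{UD}}=0 ,
\end{equation}
which in $T^3M$ becomes the Jacobi identity. This paper answers three questions
raised by \eqref{eq:FM}. What replaces it in an $n$-fold vector bundle
(Theorem~\ref{thm:warp})? Which families of core elements are the warps of a
grid (Theorem~\ref{thm:converse})? How much of a grid do its warps determine
(Theorem~\ref{thm:class})?

One might expect the Lie identities to be the whole answer to the second
question, at least when the sections of the grid vanish nowhere. We shall see
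that this is true for $n=3$ and false for $n=4$. For $n=6$ there are bundles in
which the warps of every grid satisfy cubic equations.

We now describe the closest earlier work. In synthetic differential geometry
the differences above are the \emph{strong differences} of Kock and Lavendhomme
\cite{KL}. The identity \eqref{eq:FM} for six compatible microcubes is
Nishimura's general Jacobi identity \cite{Ni1}. In \cite{Ni2} Nishimura proves
one identity in dimension four, with twelve terms. He announces a treatment of
higher dimensions, which to our knowledge has not appeared, and he guesses that
the higher identities do not follow from the three-dimensional one.
Theorem~\ref{thm:warp} gives all of these identities. Its proof derives them
from the interchange laws and the three-dimensional identity, applied in
iterated cores.

Meinrenken \cite{Me}, following work with Pike \cite{MP}, studies the Lie
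algebra of vertical vector fields of negative degree on a multigraded bundle,
and notes that for a double vector bundle its bracket is the warp. We use this
idea in Section~\ref{sect:converse}. For the routes of a grid, the Lie
identities themselves could be deduced from it with little effort. The point of
Theorem~\ref{thm:warp} is that it needs no grid, no scalars and no
decomposition.

Theorems~\ref{thm:converse} and~\ref{thm:class} are our main results, and we
know of no earlier version of them, even for $n=3$. They are modelled on the
classical principle that a transitive Lie algebra of vector fields is governed
by its isotropy subalgebra \cite{GS,Na}. Our use of the
Poincar\'e--Birkhoff--Witt theorem follows a method from realization theory
\cite{Re2}, and the operators $\partial_i$ of Section~\ref{sect:converse} are
the Fox derivatives of free Lie algebra theory \cite{MSY}.

\subsection{Outline of the paper}

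Section~\ref{sect:setup} defines the warps and states the three theorems.
Section~\ref{sect:prelim} establishes the rules for calculating with
differences, and Section~\ref{sect:proof} proves the warp theorem. The converse
is proved in Section~\ref{sect:converse} and the classification in
Section~\ref{sect:class}. Section~\ref{sect:ex} computes the warps in iterated
tangent bundles.

\section{$n$-fold vector bundles and the warp theorem}\label{sect:setup}

\subsection{Basics on $n$-fold vector bundles}

Put $N=\{1,\dots,n\}$. An \emph{$n$-fold vector bundle} is a cube of manifolds
$E_I$, $I\subseteq N$, with vector bundle structures $E_I\to E_{I\sm i}$, in
which every square is a double vector bundle \cite{HJ}. We write $E=E_N$ and
$M=E_\emptyset$, and we embed every $E_I$ in $E$ by the zero sections.
Forgetting the scalars and the smooth structure leaves the following.

\begin{definition}
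An \emph{$n$-fold additive bundle} is a set $E$ with commuting idempotent maps
$p_i\colon E\to E$, $i\in N$, and an abelian group law $+_i$ on each fibre of
$p_i$, the zero of the fibre through $a$ being $p_ia$. For $i\ne j$ we require
\[
p_j(a+_ib)=p_ja+_ip_jb,\qquad
(a+_ib)+_j(c+_id)=(a+_jc)+_i(b+_jd),
\]
whenever the sums in parentheses are defined.
\end{definition}

In an additive bundle, the face $E_I$ is the image of $\prod_{j\notin I}p_j$.

\subsubsection*{Cores and differences}

For $i\neq j$ the \emph{core} $C^{ij}$ is $\{c\in E: p_ic=p_jc\}$. On it the
structures $i$ and $j$ merge into one, which we label $*$, so that $C^{ij}$ is
an $(n-1)$-fold additive bundle (Lemma~\ref{lem:core}). Merging all the
structures of a face $E_I$, $I\ne\emptyset$, gives its \emph{ultracore}
\[
A_I=\{a\in E_I : p_ia\in M\text{ for all } i\in I\}.
\]
This is a bundle of abelian groups over $M$, and a vector bundle if $E$ is an
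$n$-fold vector bundle.

If $p_ia=p_ib$ and $p_ja=p_jb$, the \emph{strong difference} of $a$ and $b$ is
\begin{equation}\label{eq:sd}
a\sd_{ij}b=(a-_ib)-_jp_ib\ \in C^{ij}.
\end{equation}

\subsubsection*{Grids and routes}

\begin{definition}
A \emph{grid} on an $n$-fold vector bundle is a family of smooth sections
$X_i\colon E_{N\sm i}\to E$ of the $p_i$, such that $X_i$ commutes with the
projection, addition and scalar multiplication of each structure $j\neq i$. For
$m\in M$ and a word $\sigma=\sigma_1\cdots\sigma_k$ in distinct elements of
$N$, the \emph{route} along $\sigma$ is
\[
e_\sigma=e_\sigma(m)=X_{\sigma_k}(\cdots X_{\sigma_2}(X_{\sigma_1}(m))\cdots).
\]
\end{definition}

A grid restricts to every face $E_I$. For $n=3$ these are the grids of
\cite{FM}. Since $p_i$ cancels $X_i$ and commutes with the other $X_j$, we have
$p_ie_\sigma=e_{\sigma\sm i}$, where $\sigma\sm i$ is $\sigma$ with the letter
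$i$ deleted. The warp theorem will use only this property.

\begin{definition}
A \emph{route system} in an $n$-fold additive bundle is a family
$e=(e_\sigma)$ of elements, indexed by the $n!$ orderings of $N$, such that for
each $i$ the element $p_ie_\sigma$ depends only on $\sigma\sm i$.
\end{definition}

For $n=3$ and $E=T^3M$ this is the hypothesis of the general Jacobi identity.

\subsection{Formulation of the warp theorem}

The \emph{contraction} of a route system $e$ along an ordered pair $(i,j)$ is
the family
\begin{equation}\label{eq:contr}
(\delta_{ij}e)_{\alpha*\beta}=e_{\alpha ij\beta}\sd_{ij}e_{\alpha ji\beta}.
\end{equation}
Here $\alpha$ and $\beta$ are words such that $\alpha\beta$ is an ordering of
$N\sm\{i,j\}$. By Lemma~\ref{lem:contr}, $\delta_{ij}e$ is a route system in
$C^{ij}$, so it can be contracted again.

A \emph{tree} on $I\subseteq N$ is a bracket expression, such as
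$[[1,3],[4,2]]$, in which each element of $I$ occurs once. Given a tree $t$ on
$N$, perform one contraction for each bracket $[s,s']$ of $t$, working from the
inside outwards. The contraction is along the pair of structures labelled
$(s,s')$, and the merged structure is given the label $[s,s']$. After $n-1$
steps a single element
\[
\w_t\in A_N
\]
remains. We call it the \emph{warp of $e$ along $t$}. By
Lemma~\ref{lem:contr} it does not depend on the order of the steps. For
example,
\[
\w_{[1,[2,3]]}=(e_{123}\sd e_{132})\sd(e_{231}\sd e_{321}).
\]
For a grid this is $\mathrm u_{\mathsf{BF}}$, while
$\mathrm u_{\mathsf{LR}}=\w_{[2,[3,1]]}$ and
$\mathrm u_{\mathsf{UD}}=\w_{[3,[1,2]]}$.

Let $U$ be the free associative real algebra on $x_1,\dots,x_n$, and let
$L\subset U$ be the free Lie algebra on the same generators. Write
$x_\sigma=x_{\sigma_1}\cdots x_{\sigma_k}$. Let $U_I$ be the span of the
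$x_\sigma$ for the orderings $\sigma$ of $I$, with $U_\emptyset=\R$, and put
$L_I=L\cap U_I$. Reading the brackets of a tree $t$ on $I$ as commutators gives
an element
\[
x_t=\sum_\sigma c(t,\sigma)\,x_\sigma ,\qquad c(t,\sigma)\in\{0,\pm1\},
\]
and these elements span $L_I$.

\begin{theorem}[Warp Theorem]\label{thm:warp}
Let $e$ be a route system in an $n$-fold additive bundle, and let $k_t$ be
integers indexed by the trees on $N$. Then
\[
\sum_t k_t\,x_t=0\quad\Longrightarrow\quad\sum_tk_t\,\w_t=0 .
\]
In particular, all the warps are expressed in terms of $(n-1)!$ of them by
\begin{equation}\label{eq:comb}
\w_t=\sum_{\sigma:\ \sigma_n=n}c(t,\sigma)\,
\w_{[\sigma_1,[\sigma_2,\dots,[\sigma_{n-1},n]\dots]]}.
\end{equation}
\end{theorem}

\subsection{Formulation of the converse}

Now let $E$ be an $n$-fold vector bundle. A \emph{warp datum} is any family
$\w$ of vector bundle maps
\[
\w_I\colon M\times L_I\to A_I,\qquad\emptyset\ne I\subseteq N .
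\]
By Theorem~\ref{thm:warp}, applied to each face, a grid has a warp datum given
by $\w_I(x_t)=\w_t$. (The real relations among the $x_t$ are spanned by the
integer ones.) It includes the base sections $\w_{\{i\}}(x_i)=X_i|_M$.

For a warp datum and a point $m\in M$, let $\h_I\subseteq L_I$ be the kernel of
$\w_I$ at $m$, and let $r_I$ be its rank at $m$. Put
\[
K_I=\sum_{\emptyset\ne J\subsetneq I}[\h_J,\h_{I\sm J}]\subseteq L_I,
\qquad
b_I=\sum_{\pi}\ \prod_{B\in\pi}r_B ,
\]
where $\pi$ runs over the partitions of $I$, and $b_\emptyset=1$. We call $\w$
\emph{closed at $m$} if $K_I\subseteq\h_I$ for all $I$. We call it
\emph{regular} if each $\dim K_I$ is a locally constant function of $m$.

\begin{theorem}[Converse of the Warp Theorem]\label{thm:converse}
Let $E$ be an $n$-fold vector bundle and $\w$ a warp datum.
\begin{enumerate}
\item[\rm(a)] Let $m\in M$. There is a grid whose warp datum agrees with $\w$
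at $m$ if and only if $\w$ is closed at $m$.
\item[\rm(b)] Suppose that $\w$ is regular, or that all the $r_I$ are locally
constant. Then $\w$ is the warp datum of a grid if and only if it is closed at
every point.
\item[\rm(c)] Suppose that $\w$ comes from a grid. As the grid is varied, with
its restrictions to the faces $E_I$, $I\ne N$, held fixed, the value of $\w_N$
at $m$ ranges over all linear maps $L_N/K_N\to (A_N)_m$. Moreover
\begin{equation}\label{eq:count}
\dim L_N/K_N=r_N-b_N+\sum_{i\in N}b_{N\sm i}.
\end{equation}
\end{enumerate}
\end{theorem}

The term $r_N$ cancels in $r_N-b_N$, so \eqref{eq:count} involves only the
proper faces.

\begin{example}
If $\w_I$ is everywhere injective for $|I|\le n/2$, then all the $K_I$ are
zero, and $\w$ comes from a grid. Taking $M$ to be a point, $A_I=L_I$ and
$\w_I=\mathrm{id}$, we see that Theorem~\ref{thm:warp} lists every linear
identity that holds for all grids.

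For $n=3$ we obtain the following. In any triple vector bundle, choose three
nowhere vanishing base sections, arbitrary sections of the three lower cores,
and three sections of the ultracore with sum zero. Then some grid has these as
its base sections, lower warps and ultrawarps.
\end{example}

\begin{example}
Let $n=4$. If $\w_{[1,2]}$ and $\w_{[3,4]}$ vanish at $m$, closedness forces
$\w_{[1,[2,[3,4]]]}=\w_{[2,[1,[3,4]]]}$ at $m$. The corresponding elements of
$L_N$ are linearly independent, so this is not a Lie identity.

Let $n=6$ and let all the $A_I$ be trivial line bundles. Take bases $y_1,y_2$
of $L_{\{1,2,3\}}$ and $y_1',y_2'$ of $L_{\{4,5,6\}}$. The element
$\w(y_2)y_1-\w(y_1)y_2$ has zero warp, and likewise with primes. Hence every
grid satisfies the cubic identity
\[
\sum_{k,l=1}^2(-1)^{k+l}\,\w(y_{3-k})\,\w(y'_{3-l})\,\w([y_k,y'_l])=0 .
\]
When all $r_I=1$, the $b_I$ are Bell numbers. Then \eqref{eq:count} says that
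the $120$ warps on the right of \eqref{eq:comb} have exactly
$1-203+6\cdot52=110$ degrees of freedom.
\end{example}

\begin{example}
The hypothesis of (b) cannot be omitted. Take $n=2$, $M=\R$ with coordinate
$s$, and trivial line bundles. The datum $\w(x_1)=\w(x_2)=s^2$,
$\w([x_1,x_2])=s$ is closed everywhere. However, by \eqref{eq:psi} below, the
warp of a grid with these base sections is a smooth multiple of $s^2$.
\end{example}

Following \cite{GM}, a \emph{statomorphism} is an automorphism of the $n$-fold
vector bundle $E$ which is the identity on every $A_I$.

\begin{theorem}[Classification]\label{thm:class}
Let $X$ and $X'$ be grids on $E$, with routes $e_\sigma$, $e'_\sigma$ and warp
data $\w$, $\w'$.
\begin{enumerate}
\item[\rm(a)] We have $\w=\w'$ at $m$ if and only if some statomorphism $\Psi$
satisfies $\Psi(e_\sigma(m))=e'_\sigma(m)$ for all $\sigma$.
\item[\rm(b)] If $\w=\w'$ and the $r_I$, $I\neq N$, are locally constant, then
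one $\Psi$ does this for all $m$.
\item[\rm(c)] If $\w=\w'$ and the $\w_I$, $I\ne N$, are surjective, there is a
unique statomorphism $\Psi$ with $\Psi\circ X_i=X_i'\circ\Psi$ for all $i$.
\item[\rm(d)] The $n!$ routes of $X$ through $E$ coincide at $m$ if and only if
$\w_I$ vanishes at $m$ whenever $|I|\geq2$.
\end{enumerate}
\end{theorem}

\section{Preliminaries for the proof of the warp theorem}\label{sect:prelim}

In this section and the next, $E$ is an additive bundle. The interchange law
says that $+_j$ is a homomorphism for $+_i$. It therefore remains valid when
either addition, or both, is replaced by subtraction.

\subsection{Cores and differences}

\begin{lemma}\label{lem:core}
The core $C^{ij}$ is closed under all the projections and group operations, and
$+_i=+_j$ on it.
\end{lemma}

\begin{proof}
It is closed under the $p_k$ because these commute. It is closed under $\pm_k$
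for $k\ne i,j$ because $p_i$ and $p_j$ preserve $\pm_k$. Let $c,c'\in C^{ij}$
have the same projection $o$. Then $p_j(c\pm_ic')=o\pm_io=o$, so
$c\pm_ic'\in C^{ij}$, and similarly for $j$. Finally
\[
c+_ic'=(c+_jo)+_i(o+_jc')=(c+_io)+_j(o+_ic')=c+_jc'.\qedhere
\]
\end{proof}

For $o\in p_ip_jE$, let $C^{ij}_o$ be the group of elements of $C^{ij}$ with
projection $o$. If $p_ip_jb=o$ and $c\in C^{ij}_o$, put
\begin{equation}\label{eq:act}
b\oplus c=b+_i(p_ib+_jc)=b+_j(p_jb+_ic).
\end{equation}
The two expressions are equal by the interchange law applied to
$(b+_jp_jb)+_i(p_ib+_jc)$.

\begin{lemma}\label{lem:sd}
\begin{enumerate}
\item[\rm(a)] Formula \eqref{eq:act} is a free action of $C_o^{ij}$ on
$\{b:p_ip_jb=o\}$. Two elements $a,b$ are in the same orbit exactly when
$p_ia=p_ib$ and $p_ja=p_jb$, and then $a=b\oplus(a\sd_{ij}b)$. Hence
$a\sd_{ij}b=a\sd_{ji}b$, and $b\sd_{ij}a$ is the negative of this element.
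\item[\rm(b)] For $k\ne i,j$ we have $p_k(a\sd_{ij}b)=p_ka\sd_{ij}p_kb$. For
every $k$,
\[
(a\pm_ka')\sd_{ij}(b\pm_kb')=(a\sd_{ij}b)\pm_k(a'\sd_{ij}b').
\]
\item[\rm(c)] If $i,j,k,l$ are distinct, then
\[
(a\sd_{kl}a')\sd_{ij}(b\sd_{kl}b')=(a\sd_{ij}b)\sd_{kl}(a'\sd_{ij}b').
\]
\end{enumerate}
The identities hold whenever the expressions in parentheses are defined.
\end{lemma}

\begin{proof}
(a) Put $z=p_ib$ and let $P$ be the fibre of $p_i$ over $z$. The restriction of
$p_j$ to $P$ is a homomorphism for $+_i$, with kernel
$P_0=\{d\in P:p_jd=o\}$. The map
\begin{equation}\label{eq:iota}
C^{ij}_o\to P_0,\qquad c\mapsto z+_jc,
\end{equation}
has inverse $d\mapsto d-_jz$. It is an isomorphism of groups, since
\[
(z+_jc)+_i(z+_jc')=(z+_iz)+_j(c+_ic')=z+_j(c+_ic').
\]
So on $P$ the operation \eqref{eq:act} is translation by the subgroup $P_0$.
This gives the statements about the action, and $a=b\oplus c$ means that
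$c=(a-_ib)-_jz$. The symmetry in $i,j$ follows from \eqref{eq:act}.

(b) If $k\ne i,j$, each of the operations $p_i$, $-_i$, $-_j$ in \eqref{eq:sd}
commutes with $p_k$ and with $\pm_k$. If $k=i$, all four elements lie in one
group $P$, and $a\sd_{ij}b$ is the image of $a-_ib$ under the inverse of the
isomorphism \eqref{eq:iota}. The case $k=j$ follows by symmetry.

(c) The operation $\sd_{kl}$ is built from $p_k$, $-_k$ and $-_l$. By (b),
$\sd_{ij}$ commutes with each of them.
\end{proof}

\subsection{Contractions}

\begin{lemma}\label{lem:contr}
Let $e$ be a route system.
\begin{enumerate}
\item[\rm(a)] $\delta_{ij}e$ is a route system in $C^{ij}$, and $\delta_{ji}e$
is its negative for the structure $*$.
\item[\rm(b)] If $e'$ is a route system with $p_ke'_\sigma=p_ke_\sigma$ for all
$\sigma$, then $e+_ke'$ is a route system and
$\delta_{ij}(e+_ke')=\delta_{ij}e+_k\delta_{ij}e'$.
\item[\rm(c)] Contractions along disjoint pairs commute. Consequently $\w_t$ is
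well defined.
\end{enumerate}
\end{lemma}

\begin{proof}
The words $\alpha ij\beta$ and $\alpha ji\beta$ become equal when $i$ or $j$ is
deleted, so \eqref{eq:contr} is defined. For $k\ne i,j$,
Lemma~\ref{lem:sd}(b) shows that its image under $p_k$ depends only on
$(\alpha*\beta)\sm k$. Its image under $p_*$ is $p_ip_je_{\alpha ij\beta}$.
This is unchanged when $i$ or $j$ is moved, so it depends only on
$\alpha\beta$. Thus $\delta_{ij}e$ is a route system. The family $e+_ke'$ is a
route system because the projections preserve $+_k$.

The three identities are the three parts of Lemma~\ref{lem:sd}, applied term by
term. Finally, any two orders of performing the contractions of a tree are
connected by exchanging consecutive steps whose brackets are not nested. Such
steps are contractions along disjoint pairs.
\end{proof}

\section{Proof of the warp theorem}\label{sect:proof}

\subsection{Three structures}

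The following is the identity of \cite{Ni1,FM} in the generality we need. We
prove it by letting the three cores act on the six routes.

\begin{proposition}\label{prop:hex}
For a route system in a threefold additive bundle,
\[
\w_{[1,[2,3]]}+\w_{[2,[3,1]]}+\w_{[3,[1,2]]}=0 .
\]
\end{proposition}

\begin{proof}
Let $(i,j,k)$ run over the cyclic permutations of $(1,2,3)$. The elements
$a_i=p_jp_ke_\sigma$ and $o=p_1p_2p_3e_\sigma$ do not depend on $\sigma$. Let
$A$ be the fibre of the ultracore over $o$, and put
\[
S=\{b: p_jp_kb=a_i\text{ for }i=1,2,3\},\qquad G_i=C^{jk}_{a_i}.
\]
The action \eqref{eq:act} of $G_i$ preserves $p_j$ and $p_k$. So it restricts
to a free action on $S$.

\textbf{Step 1.} The three actions commute. Indeed, $c\in G_3$ and $c'\in G_2$
act by
\[
b\mapsto b+_1(p_1b+_2c),\qquad b\mapsto b+_1(p_1b+_3c').
\]
On each fibre of $p_1$ these are translations of one abelian group. The other
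two pairs are treated in the same way.

\textbf{Step 2.} Define $\iota_i\colon A\to G_i$ by $\iota_i(u)=a_i+_iu$. This
is the map \eqref{eq:iota} for the structures $(*,i)$ of $C^{jk}$, so it is an
injective homomorphism. We claim that the action of $\iota_i(u)$ on $S$ does
not depend on $i$. Let $b\in S$ and $z=p_1b$. Then $p_3z=a_2$ and $p_2z=a_3$,
so
\[
z+_2\iota_3(u)=(z+_3a_2)+_2(a_3+_3u)=(z+_2a_3)+_3(a_2+_2u)=z+_3\iota_2(u).
\]
By the formulas of Step 1, $\iota_3(u)$ and $\iota_2(u)$ have the same action.
The claim follows by cyclic symmetry.

\textbf{Step 3.} Define elements of $G_i$ by
\[
\lambda_i=e_{ijk}\sd_{jk}e_{ikj},\qquad\kappa_i=e_{jki}\sd_{jk}e_{kji}.
\]
The warp $u_i=\w_{[i,[j,k]]}$ is $\lambda_i\sd\kappa_i$, which means that
$\lambda_i-\kappa_i=\iota_i(u_i)$ in $G_i$. The six routes form a closed path
under the actions:
\[
e_{132}\xrightarrow{\lambda_1}e_{123}\xrightarrow{-\kappa_3}e_{213}
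\xrightarrow{\lambda_2}e_{231}\xrightarrow{-\kappa_1}e_{321}
\xrightarrow{\lambda_3}e_{312}\xrightarrow{-\kappa_2}e_{132}.
\]
By Steps 1 and 2, the composite of these six maps is the action of
$\iota_1(u_1+u_2+u_3)$. It fixes $e_{132}$. Since the action is free and
$\iota_1$ is injective, $u_1+u_2+u_3=0$.
\end{proof}

\subsection{The general case}

The free Lie ring embeds in the free associative ring \cite[Chapter~0]{Re}. So
the integer relations among the $x_t$ are generated by antisymmetry and the
Jacobi identity, applied at any bracket of a tree. These generators have the
form $\sum_\nu x_{t_\nu}=0$. Here the trees $t_\nu$ agree except in one
subtree, which runs through one of the lists
\[
[s_1,s_2],\ [s_2,s_1]\qquad\text{or}\qquad
[s_1,[s_2,s_3]],\ [s_2,[s_3,s_1]],\ [s_3,[s_1,s_2]].
\]
We must show that $\sum_\nu\w_{t_\nu}=0$.

First perform the contractions inside $s_1$, $s_2$ and, in the second case,
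$s_3$. This gives a route system $\bar e$ in an iterated core, the same for
every $\nu$. Next perform the one or two remaining contractions of the subtree.
This gives route systems $e^\nu$ in one and the same iterated core. Call the
newly merged structure $*$. We claim that, for the addition $+_*$,
\begin{equation}\label{eq:zero}
\textstyle\sum_\nu e^\nu=z,\qquad\text{where } z=p_*e^1 .
\end{equation}
In the first case this is Lemma~\ref{lem:contr}(a). In the second case, fix an
ordering $\alpha*\beta$. As $\sigma$ runs over the orderings of $s_1,s_2,s_3$,
the six elements $\bar e_{\alpha\sigma\beta}$ form a route system for these
three structures. Its three warps are the $e^\nu_{\alpha*\beta}$, so
Proposition~\ref{prop:hex} gives \eqref{eq:zero}.

The contractions still to be performed are the same for all $\nu$. Let $W$ be
their composite. By Lemma~\ref{lem:contr}(b), $W$ carries $+_*$ to the addition
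of $A_N$. Since $z+_*z=z$, we have $W(z)=0$. Therefore
$\sum_\nu\w_{t_\nu}=\sum_\nu W(e^\nu)=0$.

It remains to prove \eqref{eq:comb}. By antisymmetry and the Jacobi identity,
$x_t$ is an integer combination of the elements
$[x_{\sigma_1},[\dots,[x_{\sigma_{n-1}},x_n]\dots]]$. The only monomial ending
in $x_n$ which occurs in such an element is $x_\sigma$, with coefficient $1$.
So the coefficients of the combination are the $c(t,\sigma)$. This proves
Theorem~\ref{thm:warp}.\qed

\section{Proof of the converse}\label{sect:converse}

\subsection{Grids in a decomposition}

From now on $E$ is an $n$-fold vector bundle. By the decomposition theorem
(\cite{HJ}, see also \cite{GR}), $E$ is isomorphic to the fibre product over
$M$ of the bundles $A_J$, $\emptyset\ne J\subseteq N$, by an isomorphism which
is the identity on each $A_J$. In this product, structure $i$ adds and scales
the components $a_J$ with $i\in J$, and fixes the others. We fix such an
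isomorphism. The fibre $E_m$ is then a vector space, with origin $m$.

Define vector bundles over $M$ by
\[
F_I=\bigoplus_{\pi}\bigotimes_{B\in\pi}A_B^*=A_I^*\oplus F_I',
\qquad F_\emptyset=M\times\R .
\]
Here $\pi$ runs over the partitions of $I$, and $F_I'$ collects the partitions
with at least two blocks. We regard elements of $F_I$ as polynomials on the
fibres of $E$. They are linear for each structure $i\in I$, and invariant under
$p_j$ for $j\notin I$.

Conversely, let $f$ be a smooth function on $E$ which is homogeneous of degree
one for each structure in $I$ and of degree zero for the others. Writing
$t_J=\prod_{j\in J}t_j$, we have $f((t_Ja_J)_J)=t_If(a)$. Differentiating once
in each $t_i$, $i\in I$, at $t=0$ shows that $f$ is a section of $F_I$.

Apply this to the components of a grid. It follows that grids correspond
bijectively to arbitrary families of sections
$\psi_{i,J}\in\Gamma(F_{J\sm i}\otimes A_J)$, $i\in J\subseteq N$, by
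\begin{equation}\label{eq:psi}
X_i(a)_J=\psi_{i,J}(a)\quad(i\in J),\qquad X_i(a)_J=a_J\quad(i\notin J).
\end{equation}
For each $J$ we assemble the $\psi_{i,J}$ into one bundle map
$\psi_J\colon\bigoplus_{i\in J}F^*_{J\sm i}\to A_J$. The restriction of the
grid to $E_I$ is equivalent to the $\psi_J$ with $J\subseteq I$. In the same
way, the statomorphisms are exactly the maps
\begin{equation}\label{eq:stato}
\Psi(a)_J=a_J+q_J(a),\qquad q_J\in\Gamma(F'_J\otimes A_J).
\end{equation}
Such a map is inverted by induction on $|J|$.

Now fix a grid and a point $m$. Until Section~\ref{subsect:end}, all bundles
are restricted to $m$. Define a pairing of $U_I$ with $F_I$ by
\[
\langle x_\sigma,f\rangle=f(e_\sigma).
\]
A function which is linear for the structures $i$ and $j$ satisfies
$f(a\sd_{ij}b)=f(a)-f(b)$, by \eqref{eq:sd}. Using this at each contraction
gives
\begin{equation}\label{eq:fw}
f(\w_t)=\sum_\sigma c(t,\sigma)f(e_\sigma)=\langle x_t,f\rangle
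\end{equation}
for every tree $t$ on $I$ and every $f\in F_I$.

Let $D_i$ be the vector field on $E_m$ whose component in $A_J$ is
$\psi_{i,J}$ if $i\in J$, and zero otherwise. Extend $x_i\mapsto D_i$ to an
algebra homomorphism $u\mapsto D_u$ from $U$ to differential operators. Let
$i\in I$ and $f\in F_I$. Each monomial of $f$ has exactly one factor whose
block contains $i$. Hence $D_if=f\circ X_i\circ p_i\in F_{I\sm i}$, and by
iteration
\begin{equation}\label{eq:D}
\langle u,f\rangle=(D_uf)(0),\qquad u\in U_I,\ f\in F_I .
\end{equation}

\begin{lemma}\label{lem:closed}
For $x\in L_I$, the value of the vector field $D_x$ at the origin is
$\w_I(x)$. The warp datum of a grid is closed.
\end{lemma}

\begin{proof}
Let $\zeta\in A_J^*$. Then $D_x\zeta$ lies in $F_{J\sm I}$ if $I\subseteq J$,
and is zero otherwise. So it vanishes at the origin unless $J=I$. When $J=I$
its value is $\zeta(\w_I(x))$, by \eqref{eq:fw} and \eqref{eq:D}. The second
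statement follows, because the bracket of two vector fields which vanish at a
point also vanishes there.
\end{proof}

\subsection{The kernel of the pairing}

Grade $L$ by the degree in each generator. Let $\h\subseteq L$ be the sum of
the $\h_I$ and of all the components in which some generator has degree at
least two. The latter components form an ideal. So by Lemma~\ref{lem:closed},
$\h$ is a multigraded Lie subalgebra.

Choose a basis $Y_I$ of a complement of $\h_I$ in $L_I$, so that $|Y_I|=r_I$,
and order the set $Y=\bigcup_I Y_I$. A \emph{standard monomial} of length
$k\geq0$ is a product $\mu=y_1\cdots y_k$ with $y_1\le\dots\le y_k$ in $Y$. Let
$H\subseteq U$ be the enveloping algebra of $\h$. Let $H^+=\h H$ and $U^+$ be
the augmentation ideals. Since $U$ is the enveloping algebra of $L$, the
Poincar\'e--Birkhoff--Witt theorem gives
\begin{equation}\label{eq:PBW}
U=\bigoplus_\mu H\mu,\qquad \h U=\bigoplus_\mu H^+\mu,\qquad
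\h U^+=\h H^+\oplus\bigoplus_{\mu\ne1}H^+\mu .
\end{equation}
In particular, the $b_I$ standard monomials which lie in $U_I$ form a basis of
a complement of $(\h U)_I=\h U\cap U_I$.

\begin{lemma}\label{lem:pair}
\begin{enumerate}
\item[\rm(a)] The annihilator of $F_I$ in $U_I$ is $(\h U)_I$.
\item[\rm(b)] For $I\ne\emptyset$, the annihilator of $F_I'$ is
$(\h U)_I+L_I$. It has codimension $b_I-r_I$.
\item[\rm(c)] If $\w_J$ is surjective for all $J\subsetneq I$, the map
$F'_I\to U_I^*$ given by the pairing is injective. If $\w_I$ is surjective as
well, then $F_I\to U_I^*$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $(\h U)_I$ is spanned by the products $xu$ with $x\in\h_J$ and
$u\in U_{I\sm J}$. Since $D_x$ vanishes at the origin, so does $D_xD_uf$. Thus
$(\h U)_I$ annihilates $F_I$. Elements of $F_I'$ vanish to second order at the
origin, so $L_I$ annihilates $F_I'$.

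For $y\in Y_J$ choose $\zeta_y\in A_J^*$ with
$\zeta_y(\w_J(y'))=\delta_{yy'}$ for $y'\in Y_J$. By Lemma~\ref{lem:closed},
$(D_{y'}\zeta_y)(0)=\delta_{yy'}$ for all $y,y'\in Y$. For a standard monomial
$\nu=y_1\cdots y_l$ in $U_I$, whose factors are necessarily distinct, put
$\zeta_\nu=\zeta_{y_1}\cdots\zeta_{y_l}\in F_I$. In the Leibniz expansion of
$(D_\mu\zeta_\nu)(0)$, a term can be nonzero only if every factor of
$\zeta_\nu$ is differentiated. So for standard monomials $\mu,\nu$ in $U_I$,
\begin{equation}\label{eq:tri}
\langle\mu,\zeta_\nu\rangle=
\begin{cases}0&\text{if $\mu$ is shorter than $\nu$},\\
\delta_{\mu\nu}&\text{if $\mu$ and $\nu$ have the same length}.\end{cases}
\end{equation}
The matrix $(\langle\mu,\zeta_\nu\rangle)$ is therefore invertible. So is its
submatrix indexed by the monomials of length at least two.

The first fact shows that no nonzero combination of standard monomials
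annihilates $F_I$, which proves (a). The standard monomials of length at least
two span a complement of $(\h U)_I+L_I$, and their $\zeta_\nu$ lie in $F_I'$.
So the second fact proves (b). Under the hypotheses of (c), the relevant
$\zeta_\nu$ form a basis of $F_I'$ or of $F_I$, and (c) follows from the same
two facts.
\end{proof}

\subsection{Extending a grid from the proper faces}

Every $x\in L_I$ can be written uniquely as $\sum_{i\in I}(\partial_ix)\,x_i$
with $\partial_ix\in U_{I\sm i}$. Define
\[
\Theta_I\colon L_I\to\bigoplus_{i\in I}F_{I\sm i}^*,\qquad
\Theta_I(x)=\big(\langle\partial_ix,\ \cdot\ \rangle\big)_{i\in I}.
\]
This map is smooth in $m$. It depends only on the $\psi_J$ with
$J\subsetneq I$.

\begin{proposition}\label{prop:theta}
For every grid we have
\[
\w_I=\psi_I\circ\Theta_I,\qquad \ker\Theta_I=K_I,\qquad
\dim L_I/K_I=r_I-b_I+\sum_{i\in I}b_{I\sm i}.
\]
\end{proposition}

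\begin{proof}
For $\zeta\in A_I^*$ we have $D_i\zeta=\zeta\circ\psi_{i,I}$. So
\eqref{eq:fw} and \eqref{eq:D} give
\[
\zeta(\w_I(x))=\sum_{i\in I}\langle\partial_ix,\zeta\circ\psi_{i,I}\rangle,
\]
which is the first equation.

By Lemma~\ref{lem:pair}(a), $\Theta_I(x)=0$ if and only if every $\partial_ix$
lies in $\h U$. This says that $x$ lies in $\bigoplus_i\h Ux_i=\h U^+$. Since
$K_I=[\h,\h]\cap L_I$, the second equation will follow from
\begin{equation}\label{eq:hh}
L\cap\h U^+=[\h,\h].
\end{equation}
The inclusion $\supseteq$ is clear. For the other, write $x\in L\cap\h U^+$ as
$a+\sum_{y\in Y}c_yy$ with $a\in\h$. Comparison with \eqref{eq:PBW} shows that
every $c_y$ is zero and that $a\in\h H^+$. The natural homomorphism from $H$ to
the symmetric algebra of $\h/[\h,\h]$ sends $\h H^+$ into degrees at least two.
It sends $a$ to its class in degree one. That class is therefore zero, and
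\eqref{eq:hh} is proved.

Finally, $\h U=\h+\h U^+$. So \eqref{eq:hh} gives a multigraded isomorphism
$\h/[\h,\h]\cong\h U/\h U^+$. Taking dimensions in degree $I$, with $k=|I|$, we
get
\[
\dim\h_I/K_I=(k!-b_I)-\sum_{i\in I}\big((k-1)!-b_{I\sm i}\big)
=\sum_{i\in I}b_{I\sm i}-b_I .
\]
Adding $r_I=\dim L_I/\h_I$ gives the third equation.
\end{proof}

\subsection{Completion of the proof}\label{subsect:end}

Closedness is necessary in parts (a) and (b) of Theorem~\ref{thm:converse}, by
Lemma~\ref{lem:closed}. We prove the remaining statements in four steps.

\textbf{Step 1.} Let $\w$ be regular and closed everywhere. We construct the
$\psi_I$ by induction on $|I|$. Suppose that the $\psi_J$ with $|J|<|I|$ have
been chosen so as to produce the prescribed $\w_J$. They determine $\Theta_I$.
Apply Proposition~\ref{prop:theta} to the grid in which all the other $\psi_J$
are zero. The space $K_I$ depends only on the warps of proper subsets of $I$,
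so at each point $\ker\Theta_I$ is the space $K_I$ of the prescribed datum.

By regularity $\Theta_I$ has locally constant rank, so its image is a
subbundle. By closedness $\w_I$ vanishes on $\ker\Theta_I$, so it factors
through a smooth bundle map on that image. Extend this map by zero on a
complementary subbundle, and call the result $\psi_I$. Then
$\psi_I\circ\Theta_I=\w_I$, which completes the induction.

\textbf{Step 2.} Let $\w$ be closed at $m$. Over a point every datum is
regular, so Step 1 gives a grid on $E_m$ with the prescribed warps. Extend its
coefficients $\psi_{i,J}$ to smooth sections over $M$. This proves (a).

\textbf{Step 3.} Let $\w$ be closed everywhere, with the $r_I$ locally
constant. By (a), the dimension formula of Proposition~\ref{prop:theta} holds
for $\w$ at each point. So $\w$ is regular, and Step 1 completes the proof
of~(b).

\textbf{Step 4.} Fixing the grid on the proper faces fixes $\Theta_N$ and
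leaves $\psi_N$ arbitrary. So (c) is Proposition~\ref{prop:theta} with
$I=N$.\qed

\section{Proof of the classification theorem}\label{sect:class}

(a) Suppose that a statomorphism carries the routes of $X$ at $m$ to those of
$X'$. It commutes with projections and strong differences, so it carries warps
to warps in every face. It also fixes each $A_I$, so $\w=\w'$ at $m$.

Conversely, let $\w=\w'$ at $m$. Then the two grids have the same subalgebra
$\h$. Write $\langle\ ,\ \rangle'$ for the pairing of $X'$. For
$\zeta\in A_J^*$, consider the functional
\[
u\mapsto\langle u,\zeta\rangle'-\langle u,\zeta\rangle
\]
on $U_J$. It vanishes on $(\h U)_J$ by Lemma~\ref{lem:pair}(a), and on $L_J$ by
\eqref{eq:fw}. By Lemma~\ref{lem:pair}(b) it lies in the image of
$F_J'\to U_J^*$. Letting $\zeta$ run through a basis, we find
$q_J\in F_J'\otimes A_J$ at $m$ such that
\begin{equation}\label{eq:q}
\langle u,\zeta+\zeta\circ q_J\rangle=\langle u,\zeta\rangle'
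\qquad\text{for all }u\in U_J,\ \zeta\in A_J^* .
\end{equation}
Extend the $q_J$ to smooth sections, and define $\Psi$ by \eqref{eq:stato}. Let
$\sigma$ be an ordering of $N$, and let $\tau$ be the ordering it induces on
$J$. With $u=x_\tau$, equation \eqref{eq:q} says that
$\Psi(e_\sigma)_J=(e'_\sigma)_J$. So $\Psi(e_\sigma)=e'_\sigma$. Applying
projections gives the same for shorter words.

(b) The map $F_J'\to U_J^*$ has rank $b_J-r_J$. This involves only the $r_B$
with $B\subsetneq J$, so it is locally constant. Hence \eqref{eq:q}, being
solvable at every point, has a smooth solution on $M$.

(c) Take $\Psi$ from (b), fix $m$, and let $\zeta\in A_J^*$. The function
$\zeta\circ\Psi\circ X_i-\zeta\circ X_i'\circ\Psi$ belongs to $F_{J\sm i}$. It
vanishes on $e_\tau$ for every ordering $\tau$ of $J\sm i$, because both
composites send $e_\tau$ to $e'_{\tau i}$. Since $J\sm i\ne N$,
Lemma~\ref{lem:pair}(c) shows that it is zero. So
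$\Psi\circ X_i=X_i'\circ\Psi$.

Any statomorphism which intertwines the grids carries routes to routes, and so
satisfies \eqref{eq:q}. By Lemma~\ref{lem:pair}(c) this determines the $q_J$.

(d) If the routes coincide in $E$, they coincide in every face. For a tree with
at least two leaves we have $\sum_\sigma c(t,\sigma)=0$, so $\w_t=0$ by
\eqref{eq:fw}.

Conversely, suppose that these warps vanish at $m$. Let $X'$ be the grid with
the same base sections as $X$ and with $\psi'_J=0$ for $|J|\ge2$. Its routes
coincide, so it has the same warps as $X$ at $m$. By (a), the routes of $X$
coincide at $m$.\qed

\section{Iterated tangent bundles and connections}\label{sect:ex}

We finish by identifying the warps in the $n$-fold versions of the two examples
of \cite{FM}.

\subsection{The bundle $T^nM$}

Regard a point of $T^nM$ as an algebra homomorphism
\[
a\colon C^\infty(M)\to\R[\eps_1,\dots,\eps_n]/(\eps_1^2,\dots,\eps_n^2).
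\]
Structure $i$ adds and scales the terms containing $\eps_i$. Vector fields
$Z_1,\dots,Z_n$ on $M$ define a grid by
\begin{equation}\label{eq:TnM}
X_i(a)(g)=a(g)+\eps_i\,a(Z_ig).
\end{equation}
Let $f(a)$ be the coefficient of $\eps_1\cdots\eps_n$ in $a(g)$. The function
$f$ is linear for every structure, and it restricts to $dg$ on $A_N=TM$. Also
$f(e_\sigma)=Z_{\sigma_1}\cdots Z_{\sigma_n}g$. By \eqref{eq:fw}, $\w_t$ is the
iterated bracket of the $Z_i$ described by $t$. So here
Theorem~\ref{thm:warp} gives the higher Jacobi identities for vector fields.
For an arbitrary route system in $T^nM$, it gives the corresponding general
Jacobi identities in the sense of \cite{Ni2}.

\subsection{The bundle $T^{n-1}V$ and the Bianchi identity}

Let $q\colon V\to M$ be a vector bundle with a connection $\nabla$. Then
$T^{n-1}V$ is an $n$-fold vector bundle with ultracore $V$, the last projection
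being $T^{n-1}(q)$. Take vector fields $Z_1,\dots,Z_{n-1}$ on $M$ and a section
$\mu$ of $V$. For $i<n$ define $X_i$ by \eqref{eq:TnM}, using the horizontal
lifts $Z_i^H$, and put $X_n=T^{n-1}(\mu)$. This is a grid, because the $Z_i^H$
are linear vector fields.

Let $\ell$ be a fibrewise linear function on $V$, and let $f(a)$ be the
coefficient of $\eps_1\cdots\eps_{n-1}$ in $a(\ell)$. Write $Z_\alpha$ for the
composite of the $Z_i$ along a word $\alpha$, and $\mu^\uparrow$ for the
vertical lift of $\mu$. Then
\[
f(e_{\alpha n\beta})=Z_\alpha\big((Z^H_\beta\ell)\circ\mu\big)(m)
=(Z^H_\alpha\,\mu^\uparrow Z^H_\beta\,\ell)(0_m).
\]
Now use \eqref{eq:fw} and $[Z^H,\mu^\uparrow]=(\nabla_Z\mu)^\uparrow$. For a
tree $s$ on $N\sm n$, the warp $\w_{[s,n]}$ is obtained by applying to $\mu$
the iterated commutator of the operators $\nabla_{Z_i}$ described by $s$.

For $n=4$, the warp theorem says that the sum of $\w_{[[1,[2,3]],4]}$ over
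cyclic permutations of $1,2,3$ is zero. In terms of the curvature $R$, this
reads
\[
\sum_{\text{cyclic}}
\Big([\nabla_{Z_1},R(Z_2,Z_3)]+R(Z_1,[Z_2,Z_3])\Big)\mu=0,
\]
which is the second Bianchi identity.

\end{document}
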